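\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{Almost-Natural Proofs from the Range of a Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow proved that if there is a $2^{k^\epsilon}$-hard pseudorandom
generator in $P/poly$, then $NP$ is separated from $P/poly$ by a property
that is decidable in nearly linear time and has density $2^{-q(n)}$,
with $q$ quasi-polynomial.
We prove this theorem directly from the definitions.
Our property says that the truth table begins with a table of the range
of the generator, one row for each possible advice string.

The proof needs neither the Razborov--Rudich theorem and the counting
estimates used by Chow, nor the reduction to SAT that is needed to derive
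the theorem from Vadhan's later argument.
It also gives usefulness at every large input length, and a somewhat
better density than Chow's.

By prescribing a different prefix, we obtain a short proof of Chow's
unconditional counting theorem as well, with no isoperimetric inequality.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Razborov and Rudich~\cite{RR} showed that a subexponentially hard
pseudorandom generator rules out a broad class of lower bound arguments.
If such a generator exists, then no property of $n$-variable Boolean
functions can be efficiently decidable from the truth table, hold for a
$2^{-poly(n)}$ fraction of all functions, and exclude all functions with
polynomial-size circuits.

Chow~\cite{Chow} discovered that the same hypothesis has the opposite
effect once the fraction is lowered to $2^{-q(n)}$ for a suitable
quasi-polynomial~$q$. A property of this kind then exists, and it contains
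a function in~$NP$.
(For what happens when largeness is dropped altogether,
see Williams~\cite{Williams} and Chen, Williams and Yang~\cite{CWY}.)

We know of two earlier proofs.
Chow's own proof applies the Razborov--Rudich theorem to the members of
the property. It therefore rests on the pseudorandom functions of
Goldreich, Goldwasser and Micali~\cite{GGM} and their hybrid argument,
and it also uses a count of circuits and a binomial tail estimate.
The simpler proof is due to Vadhan and appears in
\cite[Section~5]{Chow}. It requires the function to agree with SAT on a
subcube of polylogarithmic dimension.
Its hypothesis is that SAT is subexponentially hard, so to reach Chow's
theorem one must also reduce the task of breaking the generator to~SAT.

In this paper we keep Vadhan's idea of prescribing the function on a small
subcube, and we show that no reduction is needed.
What we write on the subcube is the range of the generator itself.
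A function that contains this table distinguishes the generator's output
from a random string, so it is hard by the very definition of
pseudorandomness.
The one obstacle is that the generator is non-uniform, so that a uniform
algorithm does not know which table to check.
We therefore tabulate the range for \emph{every} advice string.
The advice has polylogarithmic length, so the table is still only
quasi-polynomially long, and the correct advice is needed only in the
lower bound, where it can be wired in.

The ingredients are not new. Besides Vadhan's subcube, they are the
folklore observation that the range of a generator is hard to recognize,
and the device of treating advice as input, familiar from the proof that
$NP\subseteq P/poly$ implies $NP/poly\subseteq P/poly$.
Our contribution is to combine them so that the theorem follows with no
intermediate result.

Chow also proved an unconditional theorem about non-uniform properties,
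using an isoperimetric inequality for the Hamming cube.
In Section~\ref{sec:unconditional} we prove it too by prescribing a prefix
of the truth table.
Section~\ref{sec:vadhan} compares our main proof with Vadhan's.

\section{Preliminaries}
\label{sec:background}

Logarithms are to base~$2$, and gates have two inputs.
The truth table of a function of $n$ variables lists its $N=2^n$ values in
lexicographic order of the inputs.
A function is \emph{quasi-polynomial} if it is $2^{(\log n)^{O(1)}}$.
None of the notions below is affected by finitely many input lengths,
so we always take $n$ to be sufficiently large.

\begin{definition}
A \emph{property} is a sequence $(C_n)$, where $C_n$ is a set of Boolean
functions of $n$ variables. Its \emph{density} is $|C_n|/2^N$.
It is \emph{nearly-linear-natural} if membership in $C_n$ can be decided
from the truth table in deterministic time $N(\log N)^{O(1)}$.
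\end{definition}

\begin{definition}
A property $(C_n)$ is \emph{useful against} a class $\Lambda$ if no
sequence $(f_n)\in\Lambda$ has $f_n\in C_n$ for infinitely many~$n$.
It \emph{separates $NP$ from $P/poly$} if it is useful against $P/poly$
and some sequence $(h_n)\in NP$ has $h_n\in C_n$ for all large~$n$.
\end{definition}

Chow's separation asks for less, namely that no $(f_n)\in P/poly$ have
$f_n\in C_n$ for \emph{all} large~$n$. He calls this quasi-usefulness.

\begin{definition}
A family $G_k:\{0,1\}^k\to\{0,1\}^{2k}$ is a
\emph{$2^{k^\epsilon}$-hard pseudorandom generator} if, for all large $k$,
each circuit $D$ with fewer than $2^{k^\epsilon}$ gates satisfies
\[
\bigl|\mathrm{Prob}[D(G_k(\mathbf{s}))=1]
     -\mathrm{Prob}[D(\mathbf{y})=1]\bigr| < 2^{-k^\epsilon},
\]
where $\mathbf{s}\in\{0,1\}^k$ and $\mathbf{y}\in\{0,1\}^{2k}$ are uniform.
\end{definition}

As usual~\cite{KL}, $P/poly$ is polynomial time with polynomial advice.
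Thus $G$ is in $P/poly$ if there are a polynomial-time machine~$M$,
a positive integer~$c$, and strings $a_k$ of length $k^c$ such that,
for all large~$k$,
\begin{equation}
\label{eq:advice}
G_k(s)=M(a_k,s)\qquad\text{for all } s\in\{0,1\}^k.
\end{equation}
(If $G$ is given by polynomial-size circuits, let $M$ be a circuit
evaluator and let $a_k$ be a padded description of the $k$th circuit.)

\section{The main result}
\label{sec:main}

The following is Theorem~2 of~\cite{Chow}.

\begin{theorem}[Chow]
\label{thm:main}
Suppose that $P/poly$ contains a $2^{k^\epsilon}$-hard pseudorandom
generator~$G$, where $\epsilon>0$.
Then $NP$ is separated from $P/poly$ by a nearly-linear-natural property
of density $2^{-q(n)}$, for some quasi-polynomial~$q$.
\end{theorem}

Take $M$ and $c$ as in~(\ref{eq:advice}), and fix an integer
$d>1/\epsilon$. The property is as follows.

\begin{definition}
\label{def:property}
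Given $n$, put $k=\lfloor\log n\rfloor^d$ and $m=k^c+2k$.
Split each $n$-bit input as $zay$, where $|z|=n-m$, $|a|=k^c$ and
$|y|=2k$, and let
\[
h_n(zay)=1 \iff M(a,s)=y \text{ for some } s\in\{0,1\}^k.
\]
Let $C_n$ be the set of functions that agree with $h_n$ whenever $z$ is
all zeros, that is, on the first $2^m$ entries of the truth table.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $h_n\in C_n$, and $(h_n)\in NP$ because $s$ is a certificate.
The property prescribes $q(n)=2^m$ entries and leaves the others free, so
its density is exactly $2^{-q(n)}$. This $q$ is quasi-polynomial because
$m=O((\log n)^{cd})$.
To decide membership, read off $n$ from the length of the truth table,
and check each prescribed entry by trying all $2^k$ seeds.
These checks take total time $2^{O(m)}=o(N)$.

Now suppose that $f\in C_n$ has a circuit with $g$ gates.
Fix $z=0\cdots0$ and $a=a_k$.
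The result is a circuit with $g+O(1)$ gates that accepts $y$ exactly when
$y$ is in the range of~$G_k$.
It accepts $G_k(\mathbf{s})$ with probability~$1$, and it accepts
$\mathbf{y}$ with probability at most $2^k/2^{2k}$.
The difference is at least $1/2\ge 2^{-k^\epsilon}$, so the hardness
of~$G$ gives
\[
g+O(1)\ \ge\ 2^{k^\epsilon}\ =\ 2^{\lfloor\log n\rfloor^{d\epsilon}}.
\]
Since $d\epsilon>1$, this is superpolynomial in~$n$.
Hence $(C_n)$ is useful against $P/poly$.
\end{proof}

The proof is complete, but we add two remarks to show that nothing
in Chow's conclusion has been lost.

First, Chow notes that his $NP$ function is unlikely to be $NP$-hard, so
that he separates $P/poly$ from a subclass of~$NP$. The same is true here.
Our certificates have polylogarithmic length, so $(h_n)$ is computable in
quasi-polynomial time.
If it were $NP$-hard, then every language in $NP$ would have
quasi-polynomial-size circuits.
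This would apply to the language of pairs $(a,y)$ with
$y=M(a,s)$ for some $s$ of length $|y|/2$, and fixing $a=a_k$ would
break~$G$. So under the hypothesis, $(h_n)$ is not $NP$-hard.

Second, suppose that $G_k$ has circuits of size $O(k^b)$, where $b\ge1$.
Chow's argument gives $\log q(n)=O((\log n)^e)$ for every
$e>1+b/\epsilon$.
Our proof works equally well with rational $c$ and~$d$, if $k$ and $k^c$
are rounded up.
The circuits have descriptions of length $O(k^b\log k)$, so any $c>b$
will do, and we obtain every $e>b/\epsilon$.
If $G$ is uniform then we may take $c=1$, and we obtain every
$e>1/\epsilon$, whatever the polynomial running time of~$G$.

\section{An unconditional result}
\label{sec:unconditional}

This section is independent of the previous one.
Let $\psi(n,g)$ be the number of $n$-variable functions that have circuits
with at most $g$ gates, and let $SIZE(\lambda)$ be the class of sequences
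with circuits of size $O(\lambda(n))$.
The next statement is Theorem~4 of~\cite{Chow}, with the hypothesis
$\lambda(n)=\Omega(n\log n)$ relaxed to $\lambda(n)=\Omega(n)$.

\begin{theorem}
\label{thm:counting}
Let $\gamma$ and $\lambda$ be positive integer-valued functions with
$\lambda(n)=\Omega(n)$, $\lambda(n)=o(\gamma(n))$, and
$\gamma(n)\le 2^{n-2}/n$ for large~$n$.
Then some property of density at least $1/\psi(n,\gamma(n))$ is useful
against $SIZE(\lambda)$ and is decidable by circuits of size~$O(N)$.
\end{theorem}

The proof uses Shannon's counting argument, and the fact that one entry of
a truth table can be overwritten with $O(n)$ extra gates, by comparing the
input with a fixed string. Chow uses both facts, and both are standard
tools for the circuit size hierarchy theorem (see~\cite{Jukna}).

\begin{proof}
Put $g=\lfloor\gamma(n)/2\rfloor$, and call a function \emph{easy} if it
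has a circuit with at most $g$ gates.
Choosing each gate's operation and inputs, and then the output wire,
shows that there are at most $(16N^2)^gN$ easy functions.
This is less than $2^N$, since $g\le N/(8n)$.
So some truth table is not easy, and we may let $w$ be a shortest string
that is not a prefix of any easy truth table. Its length $t$ satisfies
$1\le t\le N$.

Let $C_n$ consist of the functions whose truth tables begin with~$w$.
This property is a conjunction of $t$ literals, and its density
is~$2^{-t}$.
It contains no easy function, so it is useful against $SIZE(\lambda)$.

By the minimality of $w$, every string of length $t-1$ begins some easy
truth table.
Overwriting the $t$th entry, we find that every string of length $t$
begins the truth table of a circuit with at most $g+O(n)\le\gamma(n)$
gates. Therefore $2^t\le\psi(n,\gamma(n))$.
\end{proof}

\section{Comparison with Vadhan's variation}
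\label{sec:vadhan}

Vadhan's theorem \cite[Theorem~5]{Chow} assumes that SAT has no circuits
of size $2^{n^\epsilon}$, and prescribes the values of SAT where
Definition~\ref{def:property} prescribes those of~$h_n$.
The passage from a generator to the hardness of SAT is not written out
there. The usual way to supply it has four steps.
\begin{enumerate}
\item Translate a circuit for $G_k$, gate by gate as in the Cook--Levin
theorem, into a formula $\varphi_y$ that is satisfiable exactly when $y$
is in the range of~$G_k$.
\item Check that the encoding of $\varphi_y$ can be computed from $y$ by a
small circuit, and padded to the instance length under consideration.
\item Compose this circuit with a supposed circuit for SAT, and observe
that the result distinguishes $G_k(\mathbf{s})$ from~$\mathbf{y}$.
\item Convert the resulting bound in terms of $k$ into a bound in terms
of the instance length, with a new exponent.
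\end{enumerate}
The subcube argument then follows.

Our proof consists of the subcube argument and the observation in step~3.
It has no formulas and no completeness theorem, and the only operation it
performs on a circuit is to fix some of its inputs.
The omitted steps are routine, so the saving over Vadhan's route is much
smaller than the saving over Chow's.
They do have a quantitative cost, however. The length of $\varphi_y$ grows
with the circuit size of the generator, whereas our $m$ depends only on the
lengths of the advice and the output. This is why we reach every exponent
$e>1/\epsilon$ for uniform generators.

\section{Final remarks}

The proof of Theorem~\ref{thm:main} uses only that the range of $G$ is a
language in $NP/poly$ that needs circuits of size $2^{k^{\Omega(1)}}$
at all large lengths.
Any such language would serve, with its verifier in place of the test
$M(a,s)=y$.

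Chow's proof establishes something that ours does not, namely that his
particular property, \emph{discrimination}, is quasi-useful.
That fact is not part of the statement of the theorem.
Our property does share the feature of discrimination that he emphasizes:
a random function acquires it after a vanishing fraction of its values,
here $q(n)/2^n$, have been overwritten.

We do not suggest that this makes lower bounds any easier.
Since $h_n$ ignores $z$, the least circuit size of a member of $C_n$
equals the circuit size of $h_n$ up to an additive constant.
Proving that $(C_n)$ is useful is thus the same task as proving a
lower bound for the single sequence~$(h_n)$.

\end{document}
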